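\documentclass[aps,prd,nofootinbib,twocolumn,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{The nucleon axial radius to all orders in the $z$ expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nucleon axial radius is usually found by differentiating a truncated
$z$ expansion at the edge of the fitted range. The result depends on the
truncation order, and its error reflects spectral weight near the
three-pion threshold, where chiral dynamics leaves almost none. We derive
an exact sum rule that expresses $r_A^2$ through the form factor at
$Q^2=0$, $0.25$ and $1\,{\rm GeV}^2$, and we bound its remainder to all
orders in $z$. The assumptions are the customary prior on the expansion
coefficients and one integral bound on the spectral function below the
$\rho$ mass, set at more than five times the chiral estimate. The rms
remainder is then at most $0.016\,{\rm fm}^2$. Published lattice QCD form
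factors give $r_A^2=0.354(23)\,{\rm fm}^2$, remainder included, compared
with $0.359(32)\,{\rm fm}^2$ for the current fixed-order average. The
deuterium determination improves from $0.46(22)$ to
$0.50(5)\,{\rm fm}^2$, and its quasielastic cross section at
$E_\nu=1\,{\rm GeV}$ from $10.1(0.9)$ to
$9.9(0.6)\times10^{-39}\,{\rm cm}^2$. The hydrogen determination improves
from $0.43(21)$ to $0.44(8)\,{\rm fm}^2$.
\end{abstract}

\maketitle

\section{Introduction}

Quasielastic event rates in neutrino oscillation experiments depend on the
nucleon axial form factor $F_A$. Its slope at zero momentum transfer
defines the axial radius, which links neutrino scattering to muon capture,
pion electroproduction and lattice QCD.

Meyer, Betancourt, Gran and Hill~\cite{MBGH} analyzed the deuterium bubble
chamber data with the $z$ expansion~\cite{HP,BHP} in place of a dipole, and
found $r_A^2=0.46(22)\,{\rm fm}^2$. Muon capture gives
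$0.46(24)\,{\rm fm}^2$~\cite{HKMS}. The MINERvA hydrogen
data~\cite{Cai}, with radiative corrections, give $0.43(21)$ or
$0.49(14)\,{\rm fm}^2$, depending on truncation and prior~\cite{Tomalak}.
The most precise values now come from combining lattice calculations. A
chiral fit gives $0.312(37)\,{\rm fm}^2$~\cite{AAR}, and an average in the
$z$ expansion with $k_{\rm max}=6$ gives
$0.359(32)\,{\rm fm}^2$~\cite{Avg,Elem}. Truncation remains a difficulty.
In Ref.~\cite{MBGH} three successive orders yield $0.54$, $0.46$ and
$0.39\,{\rm fm}^2$, and Ref.~\cite{Elem} reports that $r_A^2$ can move by
$2\sigma$ or more between $k_{\rm max}=6$ and $7$.

The usual coefficient prior allows as much spectral weight just above
threshold as under the $a_1$ resonance. The three-pion continuum is,
however, known to be very weak~\cite{BKM,KP}. In this paper we express
that fact as a single inequality. We show that it determines the radius
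from form factor values at moderate $Q^2$, with a small remainder that can
be bounded without truncating the series.

Spectral information has been used for radii before. Hill and
Paz~\cite{HP} inserted the two-pion continuum to raise the effective
threshold of the vector form factor. Alarc\'on {\it et al.}~\cite{AHWY}
used dispersion relations to correlate the proton charge radius with data
at larger $Q^2$. In the axial channel, meson dominance~\cite{ARA} builds
in a gap through a model of the spectrum. Here no line shape is assumed,
and the chiral calculation only sets the scale of an upper bound. Our
tools are classical: rational interpolation~\cite{Walsh} and Anderson's
inequality~\cite{Anderson}.

Section~\ref{sec:z} derives the sum rule and the bound.
Section~\ref{sec:syst} fixes the two constants that enter the bound.
Section~\ref{sec:extract} extracts the radius and form factor from lattice
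results. Section~\ref{sec:app} treats deuterium and hydrogen data and
discusses limitations, and Sec.~\ref{sec:concl} concludes. All numbers are
computed from published formulas, coefficients and covariances; no raw
data are refitted.

\section{$z$ expansion analysis\label{sec:z}}

\subsection{Formalism and assumptions}

We use units of GeV unless others are shown, with
$1\,{\rm GeV}^{-2}=0.038938\,{\rm fm}^2$. Let $F(Q^2)$ be the axial form
factor with the sign convention $F(0)=g_A>0$, so that
$r_A^2=-6F'(0)/g_A$. Write
\begin{align}\label{eq:z}
F=\sum_{k=0}^\infty a_kz^k,\quad
z=\frac{\sqrt{t_c+Q^2}-\sqrt{t_c-t_0}}{\sqrt{t_c+Q^2}+\sqrt{t_c-t_0}},
\end{align}
with $t_c=9m_\pi^2=0.1764$ and $t_0=-0.28$ as in Ref.~\cite{MBGH}. The
coefficient $a_0$ is fixed by $g_A$. We assume that
$\|a\|^2\equiv\sum_{k\ge1}a_k^2$ is finite. The large-$Q^2$ sum rules of
Ref.~\cite{MBGH} are not needed.

On the upper edge of the cut, $-Q^2=t+i0$, we have $z=e^{-i\theta}$ with
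$0<\theta<\pi$ and $t=t_c+(t_c-t_0)\cot^2(\theta/2)$. Thus
\begin{align}\label{eq:w}
w(t)\equiv\left|\frac{dt}{d\theta}\right|
=(t-t_0)\sqrt{\frac{t-t_c}{t_c-t_0}} .
\end{align}
The spectral function is $\rho\equiv{\rm Im}\,F=-\sum_k a_k\sin k\theta$,
and Parseval's identity reads
\begin{align}\label{eq:parseval}
\int_{t_c}^\infty dt\,\frac{\rho(t)^2}{w(t)}=\frac{\pi}{2}\|a\|^2 .
\end{align}
We use the once-subtracted dispersion relation
\begin{align}\label{eq:disp}
h(Q^2)\equiv\frac{g_A-F(Q^2)}{Q^2}
=\frac1\pi\int_{t_c}^\infty\frac{dt\,\rho(t)}{t(t+Q^2)} .
\end{align}
For a polynomial in $z$, which is bounded in the cut plane, this is
Cauchy's formula. For $Q^2\ge0$ the function $w(t)/[t(t+Q^2)]$ is bounded
in $\theta$, so both sides are continuous in the norm $\|a\|$. The
relation therefore holds for the infinite series.

We measure the spectral weight below $t_1=0.6\approx m_\rho^2$ by
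\begin{align}\label{eq:J}
J\equiv\int_{t_c}^{t_1}\frac{dt}{t^4}\,|\rho(t)| ,
\end{align}
and assume
\begin{align}\label{eq:J0}
J\le J_0 .
\end{align}
This is the only assumption added to those of Ref.~\cite{MBGH}. It does
not fix the sign or shape of $\rho$.

The size of the coefficients can be specified in either of two ways.
\begin{itemize}
\item[(G)] The $a_k$, $k\ge1$, have independent centered Gaussian priors
with widths $s_k\le B$ and $\sum_k s_k^2<\infty$. This prior is then
conditioned on Eq.~(\ref{eq:J0}).
\item[(N)] The strict bounds $\|a\|\le B$ and Eq.~(\ref{eq:J0}) hold.
\end{itemize}
The widths $s_k=|a_0|\min(5,25/k)$ of Ref.~\cite{MBGH} correspond to case
(G) with $B=5|a_0|$, where $|a_0|$ is set to its central value.

\subsection{Sum rule for the radius}

The starting point is the partial fraction identity
\begin{align}\label{eq:pf}
\frac1t-\frac{52/27}{t+1/4}+\frac{28/27}{t+1}=t\,K(t),
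\end{align}
where
\begin{align}\label{eq:K}
K(t)=\frac{(3-4t)(3-t)}{9\,t^2(1+4t)(1+t)} .
\end{align}
Multiply it by $\rho(t)/(\pi t)$ and integrate. By Eq.~(\ref{eq:disp}) the
left side becomes $h(0)-\frac{52}{27}h(\frac14)+\frac{28}{27}h(1)$. Since
$r_A^2=6h(0)/g_A$, we obtain the exact relation
\begin{align}
r_A^2&=\hat r_A^2+\Delta ,\label{eq:sumrule}\\
\hat r_A^2&=\frac89\left[45-\frac{52F(\frac14)-7F(1)}{g_A}\right],
\label{eq:rhat}\\
\Delta&=\frac{6}{\pi g_A}\int_{t_c}^\infty dt\,K(t)\rho(t).
\label{eq:Delta}
\end{align}
The zeros of $K$, at $t=3/4$ and $3$, are round numbers chosen to make $K$
small above $t_1$. They are not fitted to data and do not represent
physical states.

\subsection{Bound on the remainder}

Split the integral (\ref{eq:Delta}) at $t_1$, writing
$\Delta=\Delta_<+\Delta_>$. Numerical constants below are rounded upward
and hold for $g_A\ge1.27$.

On $0<t<t_1$ the function $t^4K(t)$ is positive, with maximum $0.0179$ at
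$t\approx0.37$. Hence
\begin{align}\label{eq:low}
|\Delta_<|\le\frac{6}{\pi g_A}\,(0.018)\,J\le\lambda J_0,
\end{align}
with $\lambda=1.06\times10^{-3}\,{\rm fm}^2$.

Above $t_1$, the Cauchy-Schwarz inequality and Eq.~(\ref{eq:parseval})
give
\begin{align}\label{eq:CS}
|\Delta_>|\le\frac{6}{\pi g_A}\sqrt{\frac{\pi I}{2}}\,\|a\|,\quad
I=\int_{t_1}^\infty dt\,K^2w .
\end{align}
To bound $I$, set $y=1/t$. Then
\begin{align}
K&=\frac{y^2(y-\frac43)(y-\frac13)}{(4+y)(1+y)},\nonumber\\
w&=\frac{(1+0.28y)\sqrt{1-t_cy}}{y^{3/2}\sqrt{t_c-t_0}} .
\end{align}
The numerator of $w$ is at most $(1+0.28y)(1-t_cy/2)\le1+y/4$. It follows
that
\begin{align}
I\le\frac{1}{4\sqrt{t_c-t_0}}\int_0^{5/3}dy\,\sqrt y\,U(y),
\end{align}
where
\begin{align}
U&=\frac{(y-\frac43)^2(y-\frac13)^2}{(4+y)(1+y)^2}\\
&=y-\frac{28}{3}+\frac{43264/729}{4+y}-\frac{6328/729}{1+y}
+\frac{784/243}{(1+y)^2}.\nonumber
\end{align}
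With $v=\sqrt{5/3}$ the integral equals
\begin{multline}
\frac{7360}{81}v+\frac{15008}{729}\arctan v
-\frac{173056}{729}\arctan\frac v2\\ =3.52\times10^{-3}.
\end{multline}
Thus $I<1.31\times10^{-3}$, and
\begin{align}\label{eq:high}
|\Delta_>|\le\eta\,\|a\|,\qquad \eta=2.66\times10^{-3}\,{\rm fm}^2 .
\end{align}
This settles case (N).

For case (G), Eq.~(\ref{eq:high}) states that
$\Delta_>=\sum_k\kappa_ka_k$ with $\sum_k\kappa_k^2\le\eta^2$. Before
conditioning, $\Delta_>$ is therefore a centered Gaussian of variance at
most $\eta^2B^2$. It remains to show that conditioning cannot increase its
second moment.

The quantity $J$ is a continuous seminorm of $a=(a_1,a_2,\dots)$. The set
$C=\{J\le J_0\}$ is thus closed, convex and symmetric. It contains a ball
about the origin, so it has positive probability. Decompose
$a=\Delta_>e+a'$, where $e$ is a fixed vector and $a'$ is a centered
Gaussian independent of $\Delta_>$. Anderson's
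inequality~\cite{Anderson} states that for such $C$ and $a'$ the function
$p(u)={\rm Prob}(a'+ue\in C)$ is even and nonincreasing in $|u|$. An
increasing and a nonincreasing function of $|\Delta_>|$ have nonpositive
covariance, so
\begin{align}
\langle\Delta_>^2\rangle_C
=\frac{\langle\Delta_>^2\,p(\Delta_>)\rangle}{\langle p(\Delta_>)\rangle}
\le\langle\Delta_>^2\rangle\le\eta^2B^2 .
\end{align}
Adding Eq.~(\ref{eq:low}) by the triangle inequality gives the main
result,
\begin{align}\label{eq:main}
\left.\begin{array}{ll}
\langle\Delta^2\rangle_C^{1/2}&\ {\rm (G)}\\[2pt]
|\Delta|&\ {\rm (N)}\end{array}\right\}
\le\delta\equiv(2.66B+1.06J_0)\times10^{-3}\,{\rm fm}^2 .
\end{align}
It holds for the infinite series and uniformly for every truncation.

\subsection{Form factor at other momentum transfers}

The same two values determine $F$ throughout $0\le Q^2\le1$. Define
\begin{align}\label{eq:Fhat}
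\hat F(Q^2)&=g_A-Q^2\left[\frac{R_1}{Q^2+3/4}+\frac{R_2}{Q^2+3}\right],\\
R_1&=\frac{91h(\frac14)-112h(1)}{27},\nonumber\\
R_2&=\frac{364h(1)-208h(\frac14)}{27}.\nonumber
\end{align}
The bracket interpolates $h$ at $Q^2=1/4$ and $1$.

Apply this linear interpolation to $1/(t+Q^2)$. Its error is a rational
function of $Q^2$ that vanishes at $1/4$, $1$ and $\infty$. It has simple
poles at $-3/4$, $-3$ and $-t$, the last with unit residue. These
properties fix the error to be $\phi(Q^2)\,t^2K(t)/(t+Q^2)$, with
\begin{align}
\phi(Q^2)=\frac{9(1-4Q^2)(1-Q^2)}{(3+4Q^2)(3+Q^2)} .
\end{align}
Equation~(\ref{eq:disp}) then gives
\begin{align}
F-\hat F=-\frac{Q^2\phi(Q^2)}{\pi}\int_{t_c}^\infty dt\,
\frac{t}{t+Q^2}K(t)\rho(t).
\end{align}
Because $0<t/(t+Q^2)\le1$, each step of the previous subsection applies
again. In the same two senses as Eq.~(\ref{eq:main}),
\begin{align}\label{eq:Fbound}
|F-\hat F|\le Q^2|\phi(Q^2)|\,\frac{g_A\delta}{6}.
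\end{align}
The factor $Q^2|\phi|$ is below $0.047$ for $Q^2\le1/4$ and below $0.161$
for $Q^2\le1$.

\section{Systematic errors\label{sec:syst}}

\subsection{Size of the coefficients}

In the scheme (\ref{eq:z}), $a_0=F(0.28)$. This is $0.76$ for the
deuterium fit~\cite{MBGH} and $0.89$ for the lattice average below. Our
default is case (G) with $B=4.5$, which exceeds $5|a_0|$ for both. We also
give results for $B=9$, corresponding to the doubled bound tested in
Ref.~\cite{MBGH}. The larger value is the appropriate one for case (N),
since the central coefficients of Ref.~\cite{MBGH} already have
$\|a\|=5.8$.

\subsection{Three-pion continuum}

Kaiser and Passemar~\cite{KP} computed $\rho$ at two loops in chiral
perturbation theory. For $\sqrt t>3.7m_\pi$ the largest term comes from
the second-order pion-nucleon vertices. Their Eq.~(25) gives its
nonrelativistic limit as a one-dimensional integral. With their default
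constants, including $(c_1,\dots,c_4)=(-0.8,3.3,-4.7,3.4)$, it evaluates
to
\begin{align}
\rho\approx0.011,\ 0.050,\ 0.13,\ 0.25
\end{align}
at $t=0.3$, $0.4$, $0.5$ and $0.6$. This corresponds to $J\approx0.7$.
They find the covariant result to be about half as large, and the
leading-order term smaller still in that range. The sum of the two
covariant terms therefore also gives $J\lesssim0.7$.

This estimate is rough, and the $a_1$ tail becomes competitive for
$\sqrt t\gtrsim5m_\pi$~\cite{KP}. We therefore take $J_0=4$. A spectral
function rising as $(t-t_c)^3$ would saturate this bound only if it reached
$\rho(t_1)=2.0$. That is more than half the height of the resonance peak in
$a_1$ dominance, $g_Am_{a_1}/\Gamma_{a_1}\approx3$, at a mass more than
$400\,{\rm MeV}$ below the peak.

\subsection{Error budget and tests}

Equation~(\ref{eq:main}) now gives
\begin{align}\label{eq:delta}
\delta=\left\{\begin{array}{ll}
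0.016\,{\rm fm}^2,& B=4.5,\ J_0=4\ \ ({\rm default})\\
0.020\,{\rm fm}^2,& B=4.5,\ J_0=8\\
0.028\,{\rm fm}^2,& B=9,\ \ \,J_0=4 .
\end{array}\right.
\end{align}
Two examples check the sum rule. A dipole with $m_A=1$ has $r_A^2=12$ and
$\hat r_A^2=11.97$. A monopole with squared mass $1.5$ has $r_A^2=4$ and
$\hat r_A^2=4.11$. The remainders are $0.001$ and $-0.004\,{\rm fm}^2$.

The gain depends on Eq.~(\ref{eq:J0}), as the following argument shows.
The points $Q^2=0$, $1/4$ and $1$ map to $z=-0.2333$, $-0.0170$ and
$0.2324$. The monic cubic with these roots has $\|a\|=1.002$, and its slope
at the first root is $0.1007$. At that point $dz/dQ^2=1.340$. Adding this
cubic to $F$, scaled to unit norm, leaves all three inputs unchanged and
shifts $r_A^2$ by $0.0247\,{\rm fm}^2$. Under the unconditioned prior with
$s_1=s_2=s_3=B$, its amplitude has width $B$ and is independent of the
three inputs. Every estimator built from those inputs then has an rms error
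of at least $0.0247B=0.11\,{\rm fm}^2$, about seven times the default
$\delta$.

\section{Axial form factor extraction\label{sec:extract}}

\begin{table}[t]
\caption{\label{tab:lat}Lattice inputs, evaluated from the coefficients
and covariances in Sec.~III of Ref.~\cite{Avg}. The fourth column is the
correlation of the two values. The last column follows from
Eq.~(\ref{eq:rhat}) with $g_A=1.2754$.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
&$F(1/4)$&$F(1)$&corr.&$\hat r_A^2\,[{\rm fm}^2]$\\ \hline
RQCD&0.9235(252)&0.4508(349)&0.72&0.340(31)\\
NME&0.9143(275)&0.4944(352)&0.19&0.361(38)\\
ETM&0.9453(257)&0.5838(641)&0.64&0.335(30)\\
PNDME&0.8760(280)&0.4912(359)&0.44&0.415(37)\\ \hline
Average&0.9177(126)&0.4829(188)&0.53&0.354(16)
\end{tabular}
\end{ruledtabular}
\end{table}

We take the lattice form factors~\cite{RQCD,NME,ETM,PNDME}, with total
errors, from the compilation of Ref.~\cite{Avg}. To allow a direct
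comparison, we follow that work in multiplying the NME covariance by 25 and
in setting $g_A=1.2754$. We omit the fifth calculation used
there~\cite{Mainz}, because it shares gauge ensembles with RQCD. By itself
it gives the compatible value $\hat r_A^2=0.373(42)\,{\rm fm}^2$.

Table~\ref{tab:lat} lists the four independent pairs $(F(\frac14),F(1))$.
Their average, weighted by the inverse $2\times2$ covariance matrices, has
$\chi^2=8.4$ for six degrees of freedom. The sum rule gives
\begin{align}\label{eq:final}
r_A^2=0.354(16)_{\rm lat}(16)_{\Delta}\,{\rm fm}^2
=0.354(23)\,{\rm fm}^2 .
\end{align}
For unbiased lattice inputs, the sum in quadrature bounds the rms error in
both cases (G) and (N). The variance is half that of the fixed-order
average, $0.359(32)\,{\rm fm}^2$, and the central values agree. Doubling
$J_0$ raises the total error to $0.026\,{\rm fm}^2$. Doubling $B$ raises it
to $0.032\,{\rm fm}^2$, which equals the error of the fixed-order average
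before any allowance for its truncation.

The corresponding form factor is Eq.~(\ref{eq:Fhat}) with $R_1=1.535$ and
$R_2=-0.34$. Its covariance follows linearly from the last row of
Table~\ref{tab:lat}. By Eq.~(\ref{eq:Fbound}), the default rms remainder is
at most $0.004$ for $Q^2\le1/4$ and $0.014$ for $Q^2\le1$.

The assumptions are compatible with these inputs. To see this, spread the
two poles of Eq.~(\ref{eq:Fhat}) over $0.6<t<0.9$ and $2<t<4$, with
$\rho/t$ constant on each interval. The resulting function has $J=0$ and
$\|a\|\approx5$, and it reproduces both averages within $0.003$.

The point $Q^2=1/2$, which was not used, provides a further test. In the
order of Table~\ref{tab:lat}, the four calculations give
$F-\hat F=0.005(15)$, $0.016(11)$, $0.016(7)$ and $0.020(11)$ there. Their
mean is $0.016(5)$. Equation~(\ref{eq:Fbound}) allows $0.011$ for the
default and $0.020$ for $B=9$. The test is consistent with our error
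budget, but it would not support a much smaller one.

\section{Applications\label{sec:app}}

\subsection{Deuterium radius and cross section}

\begin{table}[t]
\caption{\label{tab:deut}Derivatives with respect to the free coefficients
of Ref.~\cite{MBGH}, in the convention $F_A(0)=-1.2723$ of that paper. The
other five coefficients are eliminated by its normalization and sum rules.
Radii are in ${\rm fm}^2$ and $\sigma$ is in $10^{-39}\,{\rm cm}^2$.}
\begin{ruledtabular}
\begin{tabular}{lrrrr}
&$a_1$&$a_2$&$a_3$&$a_4$\\ \hline
$r_A^2$&$-0.0573$&$-0.2167$&$-0.0218$&$-0.0319$\\
$\hat r_A^2$&$0.1562$&$-0.0970$&$0.0007$&$-0.0081$\\
$\sigma$&$-4.08$&$0.804$&$-0.072$&$0.095$
\end{tabular}
\end{ruledtabular}
\end{table}

The final fit of Ref.~\cite{MBGH} has $F(\frac14)=0.798(80)$ and
$F(1)=0.297(49)$. Combining the derivatives in Table~\ref{tab:deut} with
its error matrix, we recover the published error of $0.22\,{\rm fm}^2$ on
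$r_A^2$. We also find $\hat r_A^2=0.485(105)\,{\rm fm}^2$. Direct use of
the sum rule thus halves the error.

More can be gained, because the fit also estimates the remainder:
$\Delta_{\rm fit}=-0.025(118)\,{\rm fm}^2$. Its spread is seven times larger
than Eq.~(\ref{eq:main}) allows. For any observable $O$, consider the
estimator $O_{\rm fit}-\beta\Delta_{\rm fit}$. If the fit errors have zero
mean and the published covariance, its mean square error is at most
\begin{align}
{\rm Var}\,O-2\beta\,{\rm Cov}(O,\Delta)
+\beta^2({\rm Var}\,\Delta+\delta^2).
\end{align}
This is smallest at
$\beta={\rm Cov}(O,\Delta)/({\rm Var}\,\Delta+\delta^2)$, where it equals
\begin{align}\label{eq:update}
{\rm Var}\,O-\frac{{\rm Cov}(O,\Delta)^2}{{\rm Var}\,\Delta+\delta^2}.
\end{align}
The same estimate and error result from adding $(\Delta/\delta)^2$ to the
Gaussian $\chi^2$ of the fit.

In units of ${\rm fm}^4$, Table~\ref{tab:deut} gives
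${\rm Var}\,r_A^2=0.0479$, ${\rm Var}\,\Delta=0.0140$ and
${\rm Cov}(r_A^2,\Delta)=0.0254$. Then $\beta=1.78$ and
\begin{align}\label{eq:rD}
r_A^2=0.50(5)\,{\rm fm}^2\qquad({\rm deuterium}).
\end{align}

For the cross section we need only its linear response to a change
$\delta F$. Neglecting the muon mass, the standard formula~\cite{LS} gives
\begin{multline}
\delta\sigma=\frac{G_F^2|V_{ud}|^2m_N^2}{8\pi E_\nu^2}\int dQ^2\,\delta F\\
\times\left\{\left[8\tau(1+\tau)+\tfrac12\xi^2\right]F
+4\tau\xi G_M^V\right\},
\end{multline}
with $\tau=Q^2/4m_N^2$ and $\xi=(4m_NE_\nu-Q^2)/m_N^2$. In this derivative
we approximate $G_M^V=4.706/(1+Q^2/0.71)^2$. At $E_\nu=1$, four-point
Gauss-Legendre quadrature in $z$ yields
\begin{multline}
\frac{\delta\sigma}{10^{-39}{\rm cm}^2}\approx
1.54\,\delta F(0.029)+4.34\,\delta F(0.178)\\
+6.47\,\delta F(0.539)+4.13\,\delta F(1.071),
\end{multline}
and hence the last row of Table~\ref{tab:deut}.

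In the units of the table, ${\rm Var}\,\sigma=0.97$ and
${\rm Cov}(\sigma,\Delta)=-0.097$. Our approximations thus give an
unconstrained error of $1.0$, slightly above the published $0.9$. Applying
the shift to the published central value $10.1$, and using
Eq.~(\ref{eq:update}), we obtain
\begin{align}\label{eq:sigma}
\sigma_{\nu n\to\mu p}(1\,{\rm GeV})=9.9(0.6)\times10^{-39}\,{\rm cm}^2
\end{align}
from deuterium.

\subsection{Hydrogen radius}

Consider the last fit in Table~2 of Ref.~\cite{Tomalak}, which includes
radiative corrections and has no coefficient prior. It uses
$k_{\rm max}=6$, $t_c=0.1616$, $t_0=-0.5$ and $F(0)=1.285$. Its results
are $a_1=-1.86(23)$, $a_2=1.2(3)$ and $r_A^2=0.43(21)\,{\rm fm}^2$. These
coefficients give $F(\frac14)=0.847$ and $F(1)=0.380$. In units of
${\rm fm}^2$,
\begin{align}
dr_A^2&=1.03\,da_1+0.22\,da_2,\nonumber\\
d\hat r_A^2&=0.35\,da_1+0.16\,da_2 .
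\end{align}
The first line and the three quoted errors imply a correlation of about
$-0.5$ between $a_1$ and $a_2$. The second line then gives an error of
$0.07\,{\rm fm}^2$. We include $\delta$ and round up, to allow for the few
published digits:
\begin{align}\label{eq:rH}
r_A^2=0.44(8)\,{\rm fm}^2\qquad({\rm hydrogen}).
\end{align}

\subsection{Discussion}

The hydrogen value is compatible with both of the others. The deuterium and
lattice radii, which agreed within the earlier errors, now differ by about
three standard deviations. The known discrepancy between these form
factors~\cite{Avg,Elem} is thus visible in the radius as well, and we do
not average them. Reference~\cite{Elem} argues that the deuterium errors
are underestimated. Equations~(\ref{eq:rD}) and (\ref{eq:sigma}) take the
error matrix of Ref.~\cite{MBGH} at face value and would inherit any such
defect.

Three further limitations apply. First, the sum rule is exact and
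Eq.~(\ref{eq:main}) follows rigorously from its assumptions, but the values
of $B$ and $J_0$ are not derived from QCD. The former is the established
prior, and the latter is a chiral estimate with a wide margin.

Second, we have removed truncation from the step that leads from
$F(\frac14)$ and $F(1)$ to the radius. Those two values, and
$\Delta_{\rm fit}$ for deuterium, still come from published fits of finite
order, whose quoted errors we accept. Lattice results quoted directly at
the two momentum transfers would remove this dependence from
Eq.~(\ref{eq:final}).

Third, Eq.~(\ref{eq:final}) shares with Ref.~\cite{Avg} the identification
of $F(0)$ with the beta decay coupling. Electromagnetic corrections to that
identification are under study and are included in neither error. The
sensitivity is $\partial r_A^2/\partial g_A=0.94\,{\rm fm}^2$. The
alternative values $g_A=1.263$ and $1.240$ discussed in Ref.~\cite{AAR}
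would lower $r_A^2$ by $0.012$ and $0.034\,{\rm fm}^2$.

\section{Summary and conclusion\label{sec:concl}}

The weakness of the three-pion continuum ties the axial radius to the form
factor at moderate momentum transfer. Equations~(\ref{eq:sumrule}) and
(\ref{eq:main}) make this connection quantitative to all orders in the $z$
expansion. Equation~(\ref{eq:Fbound}) extends it to the form factor for
$Q^2\le1\,{\rm GeV}^2$.

Existing lattice calculations then give $r_A^2=0.354(23)\,{\rm fm}^2$. This
is more precise than the recent combined analyses~\cite{Avg,AAR}, and its
error includes the remainder. The error of the deuterium radius falls by a
factor of four, and that of the deuterium cross section by a third. Future
fits can use the same information by adding the single term
$(\Delta/\delta)^2$ to $\chi^2$, with $\Delta=r_A^2-\hat r_A^2$ linear in
the expansion coefficients.

\end{document}
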